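\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ex}{ex}

\title{An edge-spectral Erd\H{o}s--Stone--Simonovits theorem\\ for hypergraphs, with optimal blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $k$-uniform hypergraph whose edges have no common vertex, and let $\pi(F)$ be its Tur\'an density. We prove that the largest spectral radius $\lambda$ of an $F$-free hypergraph with $m$ edges satisfies
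$\lambda^k=\big(\max\{\pi(F),(1-1/k)^{k-1}\}+o(1)\big)(k!\,m)^{k-1}$,
and we describe the hypergraphs that come close. For $k=2$ this recovers the edge-spectral Erd\H{o}s--Stone--Simonovits theorem and the stability theorem of Li, Liu and Zhang.

We then ask how large a blow-up of $F$ appears when the threshold is exceeded by $\eps$. For the tetrahedron, and for the simplex $K_{k+1}^{(k)}$ in every uniformity, we show that the guaranteed part size has order exactly $(\log m/\log(1/\eps))^{1/(k-1)}$. The same holds under the ordinary density hypothesis. This gives a hypergraph version of the Chv\'atal--Szemer\'edi theorem of 1981 and sharpens, for these hypergraphs, a recent theorem of Mubayi. For arbitrary $F$ we obtain a polynomial dependence on $\eps$.

The blow-ups come from an entropy inequality. It also extends the Erd\H{o}s--Hajnal-type theorem of Conlon, Fox and Sudakov from triple systems to all uniformities.
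\end{abstract}

{\bf Keywords:} Hypergraph; Erd\H{o}s--Stone--Simonovits; Spectral radius; Stability; Blow-up.

{\bf 2020 Mathematics Subject Classification:} 05C65; 05C35; 05C50.

\section{Introduction}

A $k$-uniform hypergraph, or \emph{$k$-graph}, is \emph{$F$-free} if no subgraph of it is a copy of $F$. Write $\ex(n,F)$ for the largest size of an $F$-free $k$-graph of order $n$, and $\pi(F)=\lim \ex(n,F)/\binom nk$ for the \emph{Tur\'an density}. The \emph{blow-up} $F[t]$ has a class of $t$ vertices for each vertex of $F$, and a complete $k$-partite $k$-graph for each edge. Throughout, $k\ge2$, and $F$ has at least one edge and no isolated vertex.

For graphs, the theorem of Erd\H{o}s, Stone and Simonovits \cite{ES46,ES66} gives $\pi(F)=1-1/(\chi(F)-1)$. It has been strengthened in two directions. One replaces the hypothesis on the density by a weaker hypothesis on the spectral radius. The other replaces the single copy of $F$ by a blow-up that is as large as possible. We pursue both for hypergraphs. Our arguments do not need the value of $\pi(F)$, which is unknown even for the tetrahedron $K_4^{(3)}$.

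\subsection{The Brualdi--Hoffman--Tur\'an problem for hypergraphs}

Fix a real number $p>1$. Following \cite{KLM,Nik14}, the \emph{$p$-spectral radius} of a $k$-graph $G$ is
\[
\lambda(G)=\max\Big\{k!\sum_{e\in E(G)}\prod_{v\in e}x_v:\ x_v\ge0,\ \sum_v x_v^p=1\Big\}.
\]
The main case is $p=k$. Then $\lambda(G)$ is $(k-1)!$ times the spectral radius of the adjacency tensor \cite{CD}, and for graphs it is the usual spectral radius. If $G$ has $m\ge1$ edges, we put
\[
\sigma(G)=\frac{\lambda(G)^p}{(k!\,m)^{p-1}}.
\]
For $k=p=2$ this is $\lambda^2/2m$. A constant vector shows that $\sigma(G)\ge k!\,m/n^k$ when $G$ has $n$ vertices. So an upper bound on $\sigma$ bounds the edge density, and it remains informative for very sparse hypergraphs.

\begin{problem*}
Given $F$, how large can $\sigma(G)$ be if $G$ is $F$-free and has $m$ edges?
\end{problem*}

Nikiforov \cite{Nik02} proved that $\lambda^2/2m\le1-1/r$ for $K_{r+1}$-free graphs. His argument gives $\sigma(G)\le\pi(F)$ whenever there is no \emph{homomorphism} from $F$ to $G$; see \cite{CY,Li26,Nik14} for related bounds. Forbidding only a copy of $F$ is a much weaker assumption. For graphs it was treated by Li, Liu and Zhang.

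\begin{theorem}[Li--Liu--Zhang \cite{LLZ1}]\label{thm:LLZ}
Let $F$ be a graph with $\chi(F)\ge3$. Every $F$-free graph with $m$ edges has $\lambda^2\le(\pi(F)+o(1))2m$.
\end{theorem}

\subsection{The threshold in every uniformity}

For hypergraphs the Tur\'an density is not always the answer, even when it is positive. For disjoint sets $A,B$, let $K(A,B)$ consist of all $k$-sets with one vertex in $A$ and $k-1$ vertices in $B$. This $k$-graph has $\sigma\ge\theta_k-o(1)$ as $|B|\to\infty$, whatever the size of $A$, where
\[
\theta_k=\Big(1-\frac1k\Big)^{k-1}.
\]
Our first theorem says that this is the only obstruction. Put $\rho(F)=\max\{\pi(F),\theta_k\}$, and call $F$ a \emph{star} if some vertex lies in all of its edges.

\begin{theorem}\label{thm:main}
Let $F$ be a $k$-graph. Every $F$-free $k$-graph $G$ with $m$ edges satisfies
\[
\sigma(G)\le\rho(F)+o(1)\qquad(m\to\infty).
\]
The constant $\rho(F)$ is best possible if $F$ is not a star, and also if $\pi(F)\ge\theta_k$.
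\end{theorem}

Take $k=p=3$, so that $\theta_3=4/9$. The Fano plane has Tur\'an density $3/4$ (see \cite{FS}), and the maximum of $\lambda^3$ is $(27+o(1))m^2$. The $3$-graph $\{123,124,345\}$ has Tur\'an density $2/9$ \cite{FF}. Here the maximum is $(16+o(1))m^2$, twice what the Tur\'an density predicts.

We deduce Theorem \ref{thm:main} from a statement with no forbidden subgraph. Above $\theta_k$, a large spectral radius always comes from a large dense subgraph.

\begin{theorem}\label{thm:dense}
For every $\eps>0$ there is $c>0$ such that the following holds for large $m$, with $n=\lfloor cm^{1/k}\rfloor$. If a $k$-graph $G$ has $m$ edges and $\sigma(G)\ge\theta_k+2\eps$, then some set of at most $n$ vertices spans at least $(\sigma(G)-\eps)\binom nk$ edges.
\end{theorem}

\subsection{Stability}

The two terms in $\rho(F)$ correspond to two kinds of nearly extremal hypergraphs.

\begin{theorem}\label{thm:stab}
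For every $k$-graph $F$ and $\eps>0$ there are $\delta>0$ and $m_0$ with the following property. If $G$ is $F$-free, has $m\ge m_0$ edges, and $\sigma(G)\ge\rho(F)-\delta$, then one of the following holds.
\begin{itemize}
\item[\rm(a)] $\pi(F)\ge\theta_k$, and some vertex set $C$ satisfies $e(G[C])\ge(1-\eps)m$ and $e(G[C])\ge(\pi(F)-\eps)\binom{|C|}k$.
\item[\rm(b)] $\pi(F)\le\theta_k$, and $G$ differs from some $K(A,B)$ in at most $\eps m$ edges.
\end{itemize}
\end{theorem}

In case (a), $G[C]$ is nearly extremal for the ordinary Tur\'an problem. Hence every ordinary stability theorem for such an $F$ has an edge-spectral version. With the Erd\H{o}s--Simonovits stability theorem, the case $k=2$ gives the stability theorem of \cite{LLZ1}. Under a minimum degree condition we can also remove the error term.

\begin{theorem}\label{thm:exact}
Let $\pi(F)>\theta_k$. Suppose that, for some $\eps>0$ and all large $n$, no $F$-free $k$-graph of order $n$ and minimum degree at least $(\pi(F)-\eps)\binom{n-1}{k-1}$ admits a homomorphism from $F$. Then $\sigma(G)\le\pi(F)$ for every $F$-free $G$ with sufficiently many edges.
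\end{theorem}

The hypothesis holds for colour-critical graphs with $\chi(F)\ge4$ \cite{ES73}, where the resulting inequality is due to Li, Liu and Zhang \cite{LLZ2}. It also holds for the Fano plane. Indeed, F\"uredi and Simonovits \cite{FS} showed that the $3$-graphs in question are $2$-colourable, and the Fano plane is not. So, with $p=3$, large Fano-free $3$-graphs satisfy $\lambda^3\le27m^2$.

\subsection{Optimal blow-ups}

Suppose that a graph of large order $n$ has density $\pi(F)+\eps$. Bollob\'as and Erd\H{o}s \cite{BE} showed that it contains $F[t]$ with $t\ge c(F,\eps)\log n$. After further work of Bollob\'as, Erd\H{o}s and Simonovits \cite{BES}, the correct order $\log n/\log(1/\eps)$ was established by Chv\'atal and Szemer\'edi \cite{CS}. Nikiforov \cite{Nik09} found logarithmic blow-ups under a vertex-spectral hypothesis.

For $k\ge3$, even the dependence on $n$ was settled only very recently. Mubayi \cite{Mub} proved that a positive density of copies of $F$ forces $F[t]$ with $t\ge c(\log n)^{1/(k-1)}$. This answers a question of R\"odl and Schacht \cite{RS} and, by supersaturation, a conjecture from \cite{BES}. To our knowledge, the dependence on $\eps$ has not been determined for any $K_h^{(k)}$ with $h>k\ge3$. The route through the number of copies is costly. Even for graph triangles, the best published constant is polynomial in the density of copies \cite{FWZ}; compare \cite{GHW}.

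Call a $k$-graph \emph{peelable} if its edges can be ordered so that each has a vertex lying in no earlier edge. Let $r(F)$ be the least $r$ such that every $k$-partite subgraph of $F$ can be made peelable by deleting at most $r$ edges. If $F$ has $k+1$ vertices, then any three edges cover all pairs of vertices. So a $k$-partite subgraph has at most two edges, and $r(F)=0$.

\begin{theorem}\label{thm:CS}
For every $k$-graph $F$ there are $c_F,C_F,\eps_F>0$ such that the following hold for $0<\eps\le\eps_F$ and $n\ge n_0(F,\eps)$.
\begin{itemize}
\item[\rm(a)] Every $k$-graph with $n$ vertices and at least $(\pi(F)+\eps)\binom nk$ edges contains $F[t]$ with
\[
t\ge c_F\left(\frac{\eps^{r(F)}\log n}{\log(1/\eps)}\right)^{1/(k-1)}.
\]
\item[\rm(b)] Some $k$-graph with $n$ vertices and at least $(\pi(F)+\eps)n^k/k!$ edges contains no $F[t]$ with $t\ge C_F(\log n/\log(1/\eps))^{1/(k-1)}$.
\end{itemize}
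In particular, for $F=K_{k+1}^{(k)}$ the guaranteed part size is $\Theta_k\big((\log n/\log(1/\eps))^{1/(k-1)}\big)$.
\end{theorem}

When $r(F)>0$, for instance for $K_5^{(3)}$, the two bounds do not match. Part (a) still gives a polynomial dependence on $\eps$ for every $F$. Theorem \ref{thm:dense} transfers the result to the spectral setting.

\begin{cor}\label{cor:spec}
For every $F$ there is $c'_F>0$ such that the following holds for $0<\eps\le\eps_F$ and $m\ge m_0(F,p,\eps)$. If $G$ has $m$ edges and $\sigma(G)\ge\rho(F)+\eps$, then $G$ contains $F[t]$ with
\[
t\ge c'_F\left(\frac{\eps^{r(F)}\log m}{\log(1/\eps)}\right)^{1/(k-1)}.
\]
If $\pi(F)<\theta_k$, then one can take $t\ge c'_F(\log m)^{1/(k-1)}$, independently of $\eps$.
\end{cor}

By Theorem \ref{thm:CS}(b), the first bound has the optimal order when $r(F)=0$ and $\pi(F)\ge\theta_k$. This includes every simplex.\footnote{We have $\pi(K_{k+1}^{(k)})\ge1/2\ge\theta_k$: take the $k$-subsets of $[n]$ whose two smallest elements have different parities.} For $F=K_2$, the second bound removes the dependence on $\eps$ from the logarithmic complete bipartite graphs found in \cite[Section 6]{LLZ1}.

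\paragraph{Our approach.}
An optimal vector defines a probability measure $\mu_v=x_v^p$. The edges that matter for $\lambda$ have $\prod_{v\in e}\mu_v$ of order $1/m$. After taking logarithms, this says that a sum of $k$ independent copies of one random variable is often close to zero. A chain argument, in the manner of Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erd45}, shows that cancellation between large terms has probability at most $\theta_k$. What remains comes from vertices of weight about $m^{-1/k}$. This replaces the flatness lemma of \cite{LLZ1}, and the cases of equality give stability.

For blow-ups, we attach to each distribution on $h$-tuples the entropy cost of realizing it inside a random blow-up. Theorem \ref{thm:entropy} says that revealing information about $j$ coordinates raises the average cost by at most $t^j$ times the information revealed. Information about $k-1$ coordinates is therefore negligible, and we may condition on a regular partition. As in \cite{CS}, we distinguish heavy and light cells. We arrange that the light edges of a copy of $F$ form a $k$-partite subgraph. Each vertex then receives $O(1/\eps)$ candidates, and each light edge in a peelable order selects one, at an entropy cost of only $O(\log(1/\eps))$.

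\paragraph{Organization.}
Section \ref{sec:pre} contains the auxiliary lemmas. Theorems \ref{thm:main} and \ref{thm:dense} are proved in Section \ref{sec:thr}, Theorems \ref{thm:stab} and \ref{thm:exact} in Section \ref{sec:stab}, and Theorem \ref{thm:CS} in Section \ref{sec:blow}. Section \ref{sec:rel} gives the Erd\H{o}s--Hajnal-type application and two open problems.

\paragraph{Notation.}
Logarithms are natural. Constants may depend on $k$, and in spectral statements also on $p$. We write $H(\cdot)$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, and $\mu|Q$ for the measure $\mu$ conditioned on $Q$. For a tuple $\omega$ and a set $S$ of indices, $\omega_S$ is the corresponding subtuple.

\section{Preliminary results}\label{sec:pre}

Let $\mu$ be a probability measure on $V(G)$. For a $k$-set $e$, put $w(e)=k!\prod_{v\in e}\mu_v$. This is the probability that $k$ independent samples from $\mu$ form $e$. We extend $w$ additively to families of $k$-sets.

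If $x$ attains $\lambda(G)$, we call $\mu_v=x_v^p$ a \emph{Perron measure}. For such a measure put $z_e=m\,w(e)$, and let $\E_e$ denote the average over the $m$ edges. The definitions give
\begin{equation}\label{eq:z}
\sigma(G)^{1/p}=\E_e\,z_e^{1/p},\qquad w(G)=\E_e\,z_e\le1.
\end{equation}
By Jensen's inequality, $\sigma(G)\le w(G)$.

\begin{lemma}\label{lem:sample}
Let $\mu$ be any probability measure on $V(G)$ and let $n\ge k$. Some set of at most $n$ vertices spans at least $(w(G)-kn\max_v\mu_v)\binom nk$ edges.
\end{lemma}

\begin{proof}
Draw $n$ independent samples from $\mu$. Count the $k$-sets of indices whose samples form an edge and occur at no other index. They give distinct edges, and each $k$-set is counted with probability at least $w(G)-kn\max_v\mu_v$.
\end{proof}

Put $\beta_j(s)=\binom kjs^j(1-s)^{k-j}$. For $1\le j\le k-1$ and $0\le s\le1$,
\begin{equation}\label{eq:beta}
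\beta_j(s)\le\theta_k,\quad\text{with equality only if } j\in\{1,k-1\}\text{ and }s=j/k.
\end{equation}
Indeed, $\beta_j$ has its unique maximum at $j/k$, with value $k!\,k^{-k}c_jc_{k-j}$, where $c_j=j^j/j!$. The ratio $c_{j+1}/c_j=(1+1/j)^j$ increases strictly. So $c_jc_{k-j}$ is strictly log-convex in $j$, and is largest at the two ends.

The next lemma is the source of the constant $\theta_k$.

\begin{lemma}\label{lem:chain}
For every $\eta>0$ there is $T=T(k,\eta)$ with the following property. Let $Y_1,\dots,Y_k$ be independent copies of a real random variable $Y$, and let $b>0$. There is $R\in[b,Tb]$ such that $\PP(R<Y\le4k^2R)\le\eta/k$. Moreover, put
\[
a=\PP(-kR\le Y\le R),\qquad s=\PP(Y>R),\qquad N=|\{i:Y_i>R\}|,
\]
and let $\mathcal E$ be the event that $|\sum_iY_i|\le b$, that not all $Y_i$ lie in $[-kR,R]$, and that no $Y_i$ lies in $(R,4k^2R]$. If $s\in\{0,1\}$, then $\PP(\mathcal E)=0$. Otherwise, with $q_j=\PP(\mathcal E\mid N=j)$,
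\begin{equation}\label{eq:chain}
\PP(\mathcal E)=\sum_{j=1}^{k-1}\beta_j(s)q_j,\qquad \sum_{j=1}^{k-1}q_j\le1-\Big(\frac a{1-s}\Big)^k.
\end{equation}
In all cases, $\PP(\mathcal E)\le\theta_k(1-a^k)$.
\end{lemma}

\begin{proof}
The intervals $(R,4k^2R]$ with $R=(4k^2)^ib$ and $0\le i\le k/\eta$ are disjoint, so one of them has probability at most $\eta/k$.

Suppose that $\mathcal E$ occurs. If all $Y_i\le R$, then each $Y_i\ge-b-(k-1)R\ge-kR$, which is excluded. So some $Y_i$ exceeds $4k^2R$. Since the sum is at most $b$, another is less than $-kR$. Thus $1\le N\le k-1$. This settles the case $s\in\{0,1\}$ and the first formula.

Let $Y_1^+,\dots,Y_k^+,Y_1^-,\dots,Y_k^-$ be independent, with $Y_i^+$ distributed as $Y$ given $Y>R$, and $Y_i^-$ as $Y$ given $Y\le R$. Let $\mathcal E_j$ be the event that
\[
(Y_1^+,\dots,Y_j^+,Y_{j+1}^-,\dots,Y_k^-)
\]
satisfies the conditions defining $\mathcal E$. By symmetry, $\PP(\mathcal E_j)=q_j$. If $j<j'$ and $\mathcal E_{j'}$ occurs, then the two corresponding sums differ by at least $Y_{j'}^+-Y_{j'}^->2b$. Hence the events $\mathcal E_j$ are disjoint. Each of them requires some $Y_i^-<-kR$, which has probability $1-(a/(1-s))^k$. The last assertion follows from \eqref{eq:beta}.
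\end{proof}

For the blow-ups we need the known fact that complete partite hypergraphs are weakly norming; see Hatami \cite{Hat} for this notion. Let $V_1,\dots,V_j$ be finite probability spaces. Let $X$ be an array whose $i$th row consists of $t$ samples from $V_i$, with all entries independent. For $\tau\in[t]^j$, write $X_\tau=(X_{1,\tau_1},\dots,X_{j,\tau_j})$, and call it a \emph{transversal}. For a function $g\ge0$ on $\prod_iV_i$, put
$\|g\|=\big(\E\prod_\tau g(X_\tau)\big)^{1/t^j}$.

\begin{lemma}\label{lem:norm}
On nonnegative functions, $\|\cdot\|$ is convex and $\|g\|\ge\E g$.
\end{lemma}

\begin{proof}
We first check that $\E\prod_\tau g_\tau(X_\tau)\le\prod_\tau\|g_\tau\|$. Given all rows but the $i$th, the product splits into $t$ independent factors according to $\tau_i$. H\"older's inequality then bounds the expectation by the geometric mean of $t$ expectations of the same form, in which the choice of function does not depend on $\tau_i$. Doing this for every $i$ proves the inequality. Expanding $\|g+g'\|^{t^j}$ now gives the triangle inequality, and hence convexity. Taking all functions but one equal to $1$ gives $\E g\le\|g\|$.
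\end{proof}

Finally, we use a standard weak regularity lemma of Frieze--Kannan type \cite{FK}. Given a colouring $\chi$ of $V^{k-1}$, two points of $V^k$ lie in the same \emph{cell} if $\chi$ agrees on them for every ordered choice of $k-1$ of the $k$ coordinates. Expectations below are uniform.

\begin{lemma}\label{lem:reg}
Let $\xi>0$ and let $A:V^k\to\{0,1\}$ be symmetric. There is a colouring $\chi$ with at most $2^{k/\xi^2}$ colours such that the average $f$ of $A$ over cells is symmetric and satisfies
\[
\big|\E\,(A-f)\,\phi\,b_1\cdots b_k\big|\le\xi
\]
whenever $\phi,b_1,\dots,b_k$ take values in $[0,1]$, $\phi$ is constant on cells, and $b_i$ does not depend on the $i$th coordinate.
\end{lemma}

\begin{proof}
Permuting coordinates permutes cells, so $f$ is always symmetric. Start with one colour. If the inequality fails, then by multilinearity it fails with all $b_i$ taking values in $\{0,1\}$. Refine $\chi$ by these $k$ functions. The test function is constant on the new cells, so the new average $f'$ satisfies $\E f'^2-\E f^2=\E(f'-f)^2>\xi^2$. This can happen at most $\xi^{-2}$ times.
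\end{proof}

\section{The edge-spectral threshold}\label{sec:thr}

Let $\mu$ be a Perron measure of $G$. For $K>1$, let $E_K$ be the set of edges with $1/K\le z_e\le K$. Edges with $z_e<1/K$ contribute at most $K^{-1/p}$ to $\E_ez_e^{1/p}$. Edges with $z_e>K$ contribute at most $K^{1/p-1}\E_ez_e$. So \eqref{eq:z} and Jensen's inequality give
\begin{equation}\label{eq:trunc}
w(E_K)^{1/p}\ \ge\ \E_e\big[z_e^{1/p}\mathbf 1_{E_K}(e)\big]\ \ge\ \sigma(G)^{1/p}-K^{-1/p}-K^{1/p-1}.
\end{equation}

\begin{lemma}\label{lem:flat}
For all $K>1$ and $\eta>0$ there is $K'=K'(k,K,\eta)$ such that some vertex set $C$ satisfies $\mu_v\le K'm^{-1/k}$ for all $v\in C$, and
\[
w(E_K)\le w(G[C])+\theta_k\big(1-\mu(C)^k\big)+\eta.
\]
\end{lemma}

\begin{proof}
On the support of $\mu$, put $Y(v)=\log\mu_v+\frac1k\log(k!\,m)$, so that $\sum_{v\in e}Y(v)=\log z_e$. Apply Lemma \ref{lem:chain} with $v\sim\mu$ and $b=\log K$. Let $C=\{v:-kR\le Y(v)\le R\}$. The bound on $\mu_v$ follows from $R\le Tb$. If $k$ samples form an edge of $E_K$, then they form an edge of $G[C]$, or $\mathcal E$ occurs, or one of them has $Y\in(R,4k^2R]$. Adding the three probabilities proves the lemma.
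\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:dense}}]
Write $\sigma=\sigma(G)$. By \eqref{eq:trunc}, there is $K=K(p,\eps)$ with $w(E_K)\ge\sigma-\eps/4$. Apply Lemma \ref{lem:flat} with $\eta=\eps/4$, and put $a=\mu(C)$. Then
\[
w(G[C])-\theta_ka^k\ge\sigma-\theta_k-\eps/2\ge\eps.
\]
As $w(G[C])\le a^k\le a$, we have $a\ge\eps$. Dividing by $a^k\le1$ gives $w(G[C])/a^k\ge\sigma-\eps/2$. The left side is the weight of $G$ under $\mu|C$, and this measure is at most $K'\eps^{-1}m^{-1/k}$ at every vertex. Lemma \ref{lem:sample} finishes the proof, with $c=\eps^2/(2kK')$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Suppose that $\sigma(G)\ge\rho(F)+2\eps$ and $m$ is large. By Theorem \ref{thm:dense}, at most $n$ vertices span at least $(\pi(F)+\eps)\binom nk>\ex(n,F)$ edges. So $G$ contains $F$.

For the lower bounds, take the least $n$ with $\ex(n,F)\ge m$. An $F$-free $k$-graph with $n$ vertices and $m$ edges has $\sigma\ge k!\,\ex(n-1,F)/n^k=\pi(F)-o(1)$. Next consider $K(A,B)$, and spread mass $1/k$ evenly on $A$ and mass $1-1/k$ evenly on $B$. The test vector $x_v=\mu_v^{1/p}$ gives
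\[
\sigma(K(A,B))\ge k!\,|A|\binom{|B|}{k-1}\cdot\frac1{k|A|}\Big(\frac{k-1}{k|B|}\Big)^{k-1}=\theta_k-o(1).
\]
Take $|A|=1$ and $|B|$ maximal with $\binom{|B|}{k-1}\le m$. Add $o(m)$ further edges through the vertex of $A$ to reach $m$ edges. The result is a star, so it is $F$-free unless $F$ is a star.
\end{proof}

\section{The stability theorem}\label{sec:stab}

\begin{proof}[{\bf Proof of Theorem \ref{thm:stab}}]
Write $\rho=\rho(F)$ and $\pi=\pi(F)$. Consider a sequence of $F$-free $k$-graphs $G$ with $m\to\infty$ and $\sigma(G)\ge\rho-o(1)$, together with Perron measures $\mu$. It suffices to prove (a) or (b), with error $o(1)$, along a subsequence.

\begin{claim}
All but $o(m)$ edges satisfy $z_e=\rho+o(1)$.
\end{claim}

\begin{poc}
Fix $K$ and $\eta$, and take $C$ from Lemma \ref{lem:flat}. We have $w(G[C])\le\pi\mu(C)^k+o(1)$. This is trivial along subsequences with $\mu(C)\to0$. When $\mu(C)$ is bounded away from zero, it follows from Lemma \ref{lem:sample}, applied to $\mu|C$ with $n\to\infty$ slowly. Hence $w(E_K)\le\rho+\eta+o(1)$.

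Now let $K\to\infty$ and $\eta\to0$ slowly, and put $z'_e=z_e\mathbf 1_{E_K}(e)$. Then $\E_ez'_e\le\rho+o(1)$, while \eqref{eq:trunc} gives $\E_e(z'_e)^{1/p}\ge\rho^{1/p}-o(1)$. Let $L$ be the tangent line to $z^{1/p}$ at $\rho$. The nonnegative quantity $L(z'_e)-(z'_e)^{1/p}$ has average $o(1)$. It is bounded away from zero outside any neighbourhood of $\rho$, and the claim follows.
\end{poc}

Choose $b\to0$ so slowly that $E^*=\{e\in E(G):|\log(z_e/\rho)|\le b\}$ has $(1-o(1))m$ members. Then
\begin{equation}\label{eq:equal}
w(e)=(1+o(1))\rho/m\ \text{ uniformly for }e\in E^*,\qquad w(E^*)=\rho+o(1).
\end{equation}
Apply Lemma \ref{lem:chain} to $Y(v)=\log\mu_v+\frac1k\log(k!\,m/\rho)$, with $\eta\to0$ so slowly that $R\to0$. Put $C=\{v:-kR\le Y(v)\le R\}$, and set $q_j=0$ if $s\in\{0,1\}$. Pass to a subsequence along which $a$, $s$ and all $q_j$ converge, and use the same letters for their limits. We may also assume that the weight of the edges of $E^*$ inside $C$ tends to a limit $\alpha$. As in the claim, $\alpha\le\pi a^k$. Therefore
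\begin{equation}\label{eq:tight}
\rho\le\alpha+\sum_{j=1}^{k-1}\beta_j(s)q_j\le\pi a^k+\theta_k(1-a^k)\le\rho,
\end{equation}
and equality holds throughout.

\smallskip\noindent\textbf{Case 1.} $a=1$.

Then $\alpha=\pi=\rho$. By \eqref{eq:equal}, $C$ spans $(1-o(1))m$ edges. Moreover,
\begin{equation}\label{eq:uniform}
\mu(C)=1-o(1),\qquad \mu_v=(1+o(1))\Big(\frac{\pi}{k!\,m}\Big)^{1/k}\ \text{ uniformly for }v\in C.
\end{equation}
Thus $m=(\pi+o(1))|C|^k/k!$, which proves (a).

\smallskip\noindent\textbf{Case 2.} $a<1$.

Equality in \eqref{eq:tight} gives $\rho=\theta_k$ and $\sum_jq_j=1-a^k$. It also gives $\beta_j(s)=\theta_k$ whenever $q_j>0$. By \eqref{eq:beta}, there is exactly one such $j$, it lies in $\{1,k-1\}$, and $s=j/k$. Since $0<s<1$, the inequality in \eqref{eq:chain} forces $a=0$. Hence $q_j=1$.

In the notation of the proof of Lemma \ref{lem:chain}, we thus have
\[
|Y_1^++\dots+Y_j^++Y_{j+1}^-+\dots+Y_k^-|\le b
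\]
with probability $1-o(1)$. By fixing all summands but one, we find intervals $I^+,I^-$ of length $2b$ that contain $Y_1^+,Y_k^-$, respectively, with probability $1-o(1)$. Put
\[
V^+=\{v:Y(v)\in I^+,\ Y(v)>R\},\qquad V^-=\{v:Y(v)\in I^-,\ Y(v)\le R\}.
\]
Let $(A,B)=(V^+,V^-)$ if $j=1$, and $(A,B)=(V^-,V^+)$ otherwise. Then $\mu(A)\to1/k$ and $\mu(B)\to1-1/k$.

Outside an event of probability $o(1)$, samples that form an edge of $E^*$ lie in $A\cup B$ and satisfy $N=j$. So $w(E^*\setminus K(A,B))=o(1)$, and by \eqref{eq:equal} the families $E^*$ and $K(A,B)$ share $(1-o(1))m$ edges. As $Y$ varies by $o(1)$ on each of $A$ and $B$, every edge of $K(A,B)$ now has weight $(1+o(1))\rho/m$. Their total weight is at most $k\mu(A)\mu(B)^{k-1}=\rho+o(1)$. Hence $K(A,B)$ has at most $(1+o(1))m$ edges, which proves (b).
\end{proof}

To remove the error term we pass to an extremal subgraph, as in the dense-core reductions used for graphs; see, e.g., \cite{FZZ}.

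\begin{proof}[{\bf Proof of Theorem \ref{thm:exact}}]
Write $\pi=\pi(F)$. Suppose that there is a sequence of $F$-free $k$-graphs $G_0$ with $e(G_0)\to\infty$ and $\sigma(G_0)>\pi$. Fix $\kappa\in(0,p-1)$ with $(1-\frac{\kappa}{p-1})^{p-1}\ge1-\eps/3$. Let $G$ be a nonempty subgraph of $G_0$, without isolated vertices, that maximizes $\sigma(G)e(G)^\kappa$. Then $\sigma:=\sigma(G)\ge\sigma(G_0)>\pi$. Since $\sigma\le1$, also $m:=e(G)\to\infty$. As $\pi>\theta_k$, Case 1 above applies along a subsequence. So \eqref{eq:uniform} holds, and in particular $\max_v\mu_v=o(1)$.

Let $v$ be any vertex, of degree $d$, and put $y=k\mu_vm/d$. By the Lagrange condition, the edges through $v$ contribute $k\mu_v\lambda(G)$ to $\lambda(G)$. Deleting $v$, renormalizing the vector, and using maximality, we get
\[
\frac{(1-k\mu_v)^p}{(1-\mu_v)^k}\le\frac{\lambda(G-v)^p}{\lambda(G)^p}\le\Big(1-\frac dm\Big)^{p-1-\kappa}.
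\]
The logarithm of the left side is $-(p-1+o(1))k\mu_v$. Hence $y\ge1-\frac\kappa{p-1}-o(1)$, uniformly in $v$.

Let $\ell$ be the probability that $v$ forms an edge with $k-1$ independent samples from $\mu$. Then $\sum_{e\ni v}z_e=mk\mu_v\ell$. The Lagrange condition, \eqref{eq:z} and Jensen's inequality give
\[
y=\frac1d\sum_{e\ni v}(z_e/\sigma)^{1/p}\le(y\ell/\sigma)^{1/p}.
\]
So $\ell\ge\sigma y^{p-1}\ge\pi-\eps/3-o(1)$. By \eqref{eq:uniform}, every vertex therefore lies in at least $(\pi-\eps/2)|C|^{k-1}/(k-1)!$ edges whose other vertices are in $C$. We may assume $\eps<\pi$. Since only $o(|C|^k)$ edges are not contained in $C$, the order of $G$ is $n=(1+o(1))|C|$. Thus its minimum degree is at least $(\pi-\eps)\binom{n-1}{k-1}$.

By hypothesis, all blow-ups of $G$ are $F$-free. Blow-ups with class sizes proportional to $\mu$ have density tending to $w(G)$. Hence $\sigma\le w(G)\le\pi$, a contradiction.
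\end{proof}

\section{Optimal blow-ups}\label{sec:blow}

\subsection{An entropy inequality}

Let $V$ be a finite set, and let $u$ and $U$ be the uniform measures on $V^h$ and on $h\times t$ arrays with entries in $V$. For a distribution $P$ on arrays, let $\bar P$ be the law of a uniformly chosen transversal of an array drawn from $P$. Define the \emph{cost} of a distribution $\nu$ on $V^h$ by
\[
D_t(\nu)=\min\{D(P\|U):\bar P=\nu\}.
\]
Arrays with constant rows show that every $\nu$ is attainable. The function $D_t$ is nonnegative, convex and lower semicontinuous. It is therefore continuous on the simplex \cite[Theorem 10.2]{Roc}. Also $D_t(u)=0$.

\begin{lemma}\label{lem:box}
Let $n=|V|$ be large in terms of $h$, and let $t\le n^{1/5}$. If $D_t(\nu)\le\frac t4\log n$, then there are disjoint sets $W_1,\dots,W_h\subseteq V$ of size $\lfloor t/2h\rfloor$ whose product lies in the support of $\nu$.
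\end{lemma}

\begin{proof}
An optimal $P$ is supported on arrays all of whose transversals lie in the support of $\nu$. These arrays thus have $U$-measure at least $e^{-D_t(\nu)}\ge n^{-t/4}$. The arrays in which some row has at most $t/2$ distinct entries have measure at most $h2^t(t/n)^{t/2}<n^{-t/4}$. Take an array of the first kind that is not of the second, and choose the sets greedily from its rows.
\end{proof}

The next theorem is our main tool. Its form, concavity under the information held by one party, is familiar from information complexity \cite{BGPW,MI}.

\begin{theorem}\label{thm:entropy}
Let $\omega\sim\nu$, let $\emptyset\ne S\subseteq[h]$, and let $c=c(\omega)$ be a function of $\omega_S$. Then
\[
\sum_a\nu(c=a)\,D_t(\nu\,|\,c=a)\le D_t(\nu)+t^{|S|}H(c).
\]
\end{theorem}

\begin{proof}
By continuity we may assume that $\nu$ is strictly positive. Put $N=t^{|S|}$. For a distribution $\zeta$ on $V^S$, let $\nu^\zeta(\omega)=\zeta(\omega_S)\nu(\omega\mid\omega_S)$. We will show that
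\[
\Phi(\zeta)=D_t(\nu^\zeta)+N\,H(\zeta)
\]
is concave. The theorem then follows from Jensen's inequality, applied to the laws of $\omega_S$ given $c=a$, because $H(\omega_S)-H(\omega_S\mid c)=H(c)$. By continuity, it is enough to bound second derivatives at a strictly positive $\zeta$. Renaming, we may assume that $\nu^\zeta=\nu$.

For $\Psi:V^h\to\mathbb R$, let $\bar\Psi(X)$ be the average of $\Psi$ over the transversals of $X$. If $\bar\Psi$ is constant, then so is $\Psi$, as arrays with constant rows show. We use the standard duality for finite exponential families \cite[Chapter 3]{WJ}. The function $D_t$ is the Legendre transform of $\Psi\mapsto\log\E_Ue^{\bar\Psi}$, and it is smooth on the open simplex. The optimal distribution at $\nu$ has the form $P\propto e^{\bar\Theta}U$ for some $\Theta$. The Hessian of $D_t$ is the inverse of the covariance form. Thus, if $\phi=\phi(\omega_S)$ has mean zero under $\nu$, then
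\begin{equation}\label{eq:hess}
\frac{d^2}{ds^2}D_t\big((1+s\phi)\nu\big)\Big|_{s=0}=\sup_{\Psi}\frac{(\E_\nu\,\phi\Psi)^2}{\Var_P\bar\Psi},
\end{equation}
where $\Psi$ ranges over nonconstant functions. The second derivative of $H((1+s\phi)\zeta)$ at zero is $-\E_\nu\phi^2$. So we must show that \eqref{eq:hess} is at most $N\,\E_\nu\phi^2$.

Fix $\Psi$ and draw $X$ from $P$. Let $Z$ denote the rows outside $S$. For $\tau\in[t]^S$, let $X_\tau\in V^S$ be the corresponding partial transversal. For $y\in V^S$, let $\psi_Z(y)$ be the average of $\Psi$ over all completions of $y$ by a transversal of $Z$. Put $\psi_\tau=\psi_Z(X_\tau)$, so that $N\bar\Psi=\sum_\tau\psi_\tau$. The measure $P$ is invariant under permutations within rows, so the variables $\psi_\tau$ have a common law, also when $Z$ is given.

\begin{claim}\label{cl:var}
$\Var_P\psi_\tau\le N\Var_P\bar\Psi$.
\end{claim}

\begin{poc}
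Fix $Z$. Just like $\bar\Psi$, the function $\bar\Theta$ is a sum over $\tau$ of one and the same function of $X_\tau$. So the conditional law of the rows in $S$ is proportional to $\prod_\tau g(X_\tau)$ for a positive function $g$ on $V^S$. For small $|s|$, put
\[
\Gamma(s)=\E\Big[\prod_\tau(1+s\psi_\tau)\,\Big|\,Z\Big]=\frac{\|g(1+s\psi_Z)\|^N}{\|g\|^N}.
\]
By Lemma \ref{lem:norm}, $\Gamma^{1/N}$ is convex. Since $\Gamma(0)=1$, this gives $\Gamma''(0)\ge(1-1/N)\Gamma'(0)^2$. In other words,
\[
\sum_{\tau\ne\tau'}\E[\psi_\tau\psi_{\tau'}\mid Z]\ge N(N-1)\,\E[\psi_\tau\mid Z]^2.
\]
Average over $Z$ and apply Jensen's inequality on the right. We find that the covariances of $\psi_\tau$ and $\psi_{\tau'}$, over all $\tau\ne\tau'$, have a nonnegative sum. Hence $N^2\Var_P\bar\Psi\ge N\Var_P\psi_\tau$.
\end{poc}

Every transversal of $X$ has law $\nu$, so $\E_\nu\,\phi\Psi=\E_P[\phi(X_\tau)\psi_\tau]$. As $\phi$ has mean zero, the Cauchy--Schwarz inequality and Claim \ref{cl:var} give
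\[
(\E_\nu\,\phi\Psi)^2\le\E_\nu\phi^2\cdot\Var_P\psi_\tau\le N\,\E_\nu\phi^2\cdot\Var_P\bar\Psi.\qedhere
\]
\end{proof}

We apply the theorem repeatedly. A sequence of \emph{messages} is a sequence $c_1,\dots,c_l$ in which $c_i$ is a function of $\omega_{S_i}$ and of $c_1,\dots,c_{i-1}$.

\begin{cor}\label{cor:mess}
Let $\omega\sim\nu$, and let $Q$ be an event of positive probability that is determined by the messages $c=(c_1,\dots,c_l)$. Put
\[
\Delta=\frac1{\nu(Q)}\Big(D_t(\nu)+\sum_{i=1}^lt^{|S_i|}H(c_i)\Big).
\]
Then $D_t(\nu|Q)\le\Delta$, and $D_t(\nu\,|\,c=a)\le\Delta$ for some outcome $a$ on which $Q$ occurs.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:entropy} to $c_i$, conditionally on the earlier messages, for $i=1,\dots,l$. The average of $D_t(\nu\,|\,c=a)$ over all outcomes is then at most $\nu(Q)\Delta$. Costs are nonnegative, so the average conditioned on $Q$ is at most $\Delta$. This gives the second assertion, and convexity gives the first.
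\end{proof}

As an illustration, take $\nu=u$ and let each edge of $F$ send one bit, saying whether it is mapped to an edge of $G$. Together with Lemma \ref{lem:box}, this yields Mubayi's theorem \cite{Mub}, at a cost inversely proportional to the density of copies of $F$. To prove Theorem \ref{thm:CS} we must make the successful event much more likely.

\subsection{Proof of Theorem \ref{thm:CS}}

Let $V(F)=[h]$, $r=r(F)$ and $\delta=k!/k^k\le1/2$. We take $\eps_F\le\delta$ sufficiently small.

\begin{proof}[{\bf Proof of part (a)}]
Let $G$ be the given $k$-graph, $V=V(G)$, and let $A:V^k\to\{0,1\}$ indicate its ordered edges. By supersaturation \cite{ES83}, there is $\gamma_0=\gamma_0(F,\eps)>0$ such that every large $k$-graph on $n$ vertices with at least $(\pi(F)+\eps/2)\binom nk$ edges admits at least $\gamma_0n^h$ embeddings of $F$. Define
\[
M=\lceil4/\eps\rceil,\qquad L=e(F)M^k,\qquad \gamma=\big(2^{-e(F)}\gamma_0\big)^{M^h},\qquad
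\alpha=\delta^{e(F)}(\eps/4)^r,\qquad \xi=\frac{\alpha\gamma}{2^{L+1}L}.
\]
Let $\chi$ and $f$ be given by Lemma \ref{lem:reg} for this $\xi$.

\smallskip\noindent\emph{Step 1. Choosing the light edges.}
Call a $k$-set \emph{heavy} if $f\ge\delta$ on it, and \emph{light} if $\eps/4\le f<\delta$ on it. By a random choice, there is a partition of $V$ into $k$ parts such that at least a $\delta$-fraction of the light sets meet every part. Let $G^*$ consist of these light sets and all heavy sets. Its edge density is at least
\[
\PP(f\ge\delta)+\delta\,\PP(\eps/4\le f<\delta)-o(1)\ge\E f-\eps/4-o(1)\ge\pi(F)+\eps/2.
\]
So there are at least $\gamma_0n^h$ embeddings of $F$ in $G^*$. In each of them, the edges sent to light sets form a $k$-partite subgraph of $F$. Let $J_0$ be the subgraph that occurs most often. Put $\delta_e=\eps/4$ for $e\in J_0$, and $\delta_e=\delta$ for the other edges of $F$. Then
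\[
Q_0=\{\omega\in V^h:f(\omega_e)\ge\delta_e\text{ for all }e\in E(F)\}
\]
has measure at least $2^{-e(F)}\gamma_0$. Delete at most $r$ edges of $J_0$ to get a peelable subgraph $J$. List its edges as $e_1,\dots,e_l$, with vertices $v_i\in e_i\setminus(e_1\cup\dots\cup e_{i-1})$.

\smallskip\noindent\emph{Step 2. Conditioning on the cells.}
We now work with $\hat V=V^M$ in place of $V$. A point $\hat\omega\in\hat V^h$ lists $M$ candidates for each vertex of $F$. It assigns a tuple $\hat\omega_\tau\in V^k$ to each of the $L$ edges $\tau$ of $F[M]$. Put $\delta_\tau=\delta_e$ when $\tau$ lies over $e$, and let
\[
Q=\{\hat\omega:f(\hat\omega_\tau)\ge\delta_\tau\text{ for all }\tau\}.
\]
This is the event that all transversals of the $h\times M$ array $\hat\omega$ lie in $Q_0$. By Lemma \ref{lem:norm}, the uniform measure $\hat u$ on $\hat V^h$ satisfies $\hat u(Q)\ge\gamma$.

For each $(k-1)$-set $S\subseteq[h]$, send a message listing $\chi$ on all ordered tuples that use one candidate for each vertex of $S$. The number of values of each message is bounded in terms of $F$ and $\eps$, and the messages determine $Q$. By Corollary \ref{cor:mess}, the measure $\nu=\hat u|Q$ satisfies
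\begin{equation}\label{eq:cells}
D_t(\nu)\le K_1t^{k-1}\quad\text{for all }t,\qquad\text{where }K_1=K_1(F,\eps).
\end{equation}

\smallskip\noindent\emph{Step 3. Selecting candidates.}
Initially, select the first candidate for every vertex. For $i=1,\dots,l$, the edge $e_i$ sends the least index of a candidate for $v_i$ that forms an edge of $G$ with the currently selected candidates for $e_i\setminus\{v_i\}$. That candidate becomes selected. If there is none, the message is $0$ and the selection is unchanged. Since $v_i$ lies in no earlier edge, this step does not affect the images of $e_1,\dots,e_{i-1}$.

Afterwards, each edge of $F$ outside $J$ sends $1$ if its selected candidates form an edge of $G$, and $0$ otherwise. Each of these $e(F)$ messages takes at most $M+1$ values, and depends only on earlier messages and on $k$ coordinates of $\hat\omega$. We say that the selection \emph{succeeds} if no message is $0$. In that case the selected candidates form a homomorphism from $F$ to $G$.

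\begin{claim}
Under $\nu$, the selection succeeds with probability at least $\alpha/2$.
\end{claim}

\begin{poc}
Success depends only on the $L$ bits $A(\hat\omega_\tau)$. First replace them by bits that, given $\hat\omega\sim\nu$, are independent with means $f(\hat\omega_\tau)$. Different messages inspect bits over different edges of $F$. So, given $\hat\omega$ and the earlier messages, the next message is nonzero with probability at least
\[
1-(1-\eps/4)^M\ge\tfrac12\ge\delta\ \text{ on }J,\qquad \eps/4\ \text{ on }J_0\setminus J,\qquad \delta\ \text{ outside }J_0.
\]
Thus success has probability at least $\alpha$ in this model.

To compare with the true bits, write $g^{(1)}=g$ and $g^{(0)}=1-g$. For each pattern $a\in\{0,1\}^L$,
\[
\Big|\E_{\hat u}\,\mathbf 1_Q\prod_\tau A^{(a_\tau)}(\hat\omega_\tau)-\E_{\hat u}\,\mathbf 1_Q\prod_\tau f^{(a_\tau)}(\hat\omega_\tau)\Big|\le L\xi.
\]
Indeed, write $\mathbf 1_Q=\prod_\tau\mathbf 1[f(\hat\omega_\tau)\ge\delta_\tau]$, and replace $A$ by $f$ on one edge $\tau$ at a time. Fix all candidates outside $\tau$. The indicator belonging to $\tau$ is constant on cells. Every other edge misses a vertex of $\tau$, so its factors can be absorbed into one of the functions $b_i$ of Lemma \ref{lem:reg}. Each replacement therefore changes the expectation by at most $\xi$.

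Sum over the successful patterns and divide by $\hat u(Q)$. The two success probabilities differ by at most $2^LL\xi/\gamma=\alpha/2$.
\end{poc}

\noindent\emph{Step 4. Extracting the blow-up.}
By Corollary \ref{cor:mess} and \eqref{eq:cells}, there is a successful outcome whose conditional measure $\hat\nu$ satisfies
\[
D_t(\hat\nu)\le\frac2\alpha\Big(K_1t^{k-1}+e(F)\,t^k\log(M+1)\Big)\le K_2\,\eps^{-r}\log(1/\eps)\,t^k.
\]
The last inequality holds for $t\ge K_1$, with $K_2$ depending only on $F$. The outcome fixes the index of the selected candidate for each vertex. Project each row of an array over $\hat V$ to that index. This sends the uniform measure to the uniform measure and does not increase relative entropy. So the law $\nu'$ of the selected $h$-tuple under $\hat\nu$ has $D_t(\nu')\le D_t(\hat\nu)$. It is supported on homomorphisms from $F$ to $G$. Finally, take
\[
t=\Big\lfloor\Big(\frac{\eps^r\log n}{4K_2\log(1/\eps)}\Big)^{1/(k-1)}\Big\rfloor.
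\]
For large $n$ we have $K_1\le t\le n^{1/5}$, and Lemma \ref{lem:box} gives a copy of $F[\lfloor t/2h\rfloor]$ in $G$.
\end{proof}

\begin{proof}[{\bf Proof of part (b)}]
We use the usual random perturbation of an extremal example. Let $G_0$ be $F$-free with $n$ vertices and $\ex(n,F)$ edges. Since $\pi(F)<1$, for small $\eps$ we have $q:=2\eps/(1-\pi(F))\le\sqrt\eps$. Add each missing $k$-set independently with probability $q$. With high probability the resulting density is $\pi(F)+2\eps+o(1)$.

A copy of $F[t]$ contains $t^h$ transversal copies of $F$, and each of them uses an added edge. An edge lies in $t^{h-k}$ of these copies, so at least $t^k$ added edges are needed. The expected number of copies of $F[t]$ is therefore at most $n^{ht}q^{t^k}$. This tends to zero once $t^{k-1}\ge4h\log n/\log(1/\eps)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:spec}}]
Apply Theorem \ref{thm:dense} with $\eps/2$. After adding isolated vertices if necessary, we get a $k$-graph of order $n\ge m^{1/(2k)}$ and density at least $\rho(F)+\eps/2$, all of whose edges lie in $G$. Apply Theorem \ref{thm:CS}(a) with $\eps/2$. If $\pi(F)<\theta_k$, apply it instead with $\min\{\eps_F,\theta_k-\pi(F)\}$.
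\end{proof}

\section{Related dense substructures}\label{sec:rel}

By a theorem of Erd\H{o}s \cite{Erd64}, every $k$-graph of order $n$ has a complete or empty $k$-partite subgraph with parts of order $(\log n)^{1/(k-1)}$. Random hypergraphs show that this is sharp. R\"odl and Schacht \cite{RS} gained an unbounded factor when an induced subgraph is forbidden. Conlon, Fox and Sudakov \cite{CFS} improved the exponent for $k=3$. Their strategy is to find a very sparse or very dense piece defined by lower-order data, and then to blow it up. Corollary \ref{cor:mess} carries out the second step for every $k$.

\begin{theorem}
For every $k$-graph $F$ there is $\kappa>0$ such that the following holds for large $n$. If a $k$-graph of order $n$ has no induced copy of $F$, then it has disjoint vertex sets $W_1,\dots,W_k$, each of size at least $(\log n)^{1/(k-1)+\kappa}$, such that all or none of the $k$-sets meeting every $W_i$ are edges.
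\end{theorem}

\begin{proof}
Let $G$ be the given $k$-graph, with vertex set $V$. Let $e_1,\dots,e_L$ be all $k$-subsets of $V(F)=[h]$. Put
\[
t=\Big\lfloor\big(\tfrac1{12}\log n\big)^{1/(k-1-1/(2L))}\Big\rfloor,\qquad \eta=t^{-1/L}.
\]
For uniform $\omega\in V^h$, let $B_i$ be the event that $\omega_{e_i}$ has distinct entries, and that it is an edge of $G$ exactly when $e_i$ is an edge of $F$. No $\omega$ lies in all $B_i$. So there is a least $j$ with $\PP(B_1\cap\dots\cap B_j)<\eta^j$.

Fix the coordinates outside $e_j$. Let $Q\subseteq V^k$ be the resulting section of $B_1\cap\dots\cap B_{j-1}$, regard $B_j$ as a subset of $V^k$, and let $u$ be uniform on $V^k$. Over all choices of the fixed coordinates, the average of $u(Q)-u(Q\cap B_j)/(2\eta)$ is at least $\eta^{j-1}/2$. Hence some choice gives
\[
u(Q)\ge\eta^{L-1}/2,\qquad u(Q\cap B_j)\le2\eta\,u(Q).
\]
Each earlier $e_i$ misses a vertex of $e_j$. So $Q$ is determined by $k$ one-bit messages, each depending on $k-1$ coordinates. By Corollary \ref{cor:mess}, $D_t(u|Q)\le2k\eta^{1-L}t^{k-1}=2k\eta t^k$.

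Now send the indicator of $B_j$. For large $n$, its entropy under $u|Q$ is at most $\sqrt\eta$, and it equals $0$ with probability at least $1/2$. Therefore
\[
D_t\big(u\,|\,Q\setminus B_j\big)\le2(2k\eta+\sqrt\eta)\,t^k\le3t^{k-1/(2L)}\le\tfrac t4\log n.
\]
Lemma \ref{lem:box} gives disjoint sets of size $\lfloor t/2k\rfloor$ whose product avoids $B_j$. These sets have the required property.
\end{proof}

Two questions remain open. The first is whether the factor $\eps^{r(F)}$ can be removed from Theorem \ref{thm:CS}(a) for every $F$. The second is to determine the constant in Theorem \ref{thm:main} for stars $F$ with $\pi(F)<\theta_k$, the only case in which we have not found it.

\end{document}
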